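\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}

\begin{document}

\title[Fractional parts of $u(n)/n^d$]{On the fractional parts of linear
recurrences divided by powers of the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B37, 11J71, 11L07, 11N36}
\keywords{fractional parts, linear recurrences, exponential sums, large sieve}

\begin{abstract}
Cilleruelo, Kumchev, Luca, Ru\'e and Shparlinski (2013) have shown that
$\lambda^n/n$ is dense modulo one for every integer $\lambda\ge2$, and
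Dubickas (2012) has extended this to Pisot and Salem numbers. With $n^2$ in
the denominator, their approach runs into Fermat quotients. We decide, for
every non-degenerate linear recurrence sequence $u$ and every $d\ge1$,
whether $u(n)/n^d$ is dense modulo one. When it is, every interval of length
$\exp(-(\log N)^c)$ receives at least $N^{\kappa}$ of the first $N$ terms,
for some $c,\kappa>0$; for $\lambda^n/n^d$ one can take $\kappa=0.7$. The
result applies to the Fibonacci numbers and to powers of all Pisot and Salem
numbers.
\end{abstract}

\maketitle

\section{Introduction}

Few explicit sequences of exponential growth are known to be dense modulo
one. A natural example is due to Cilleruelo, Kumchev, Luca, Ru\'e and
Shparlinski~\cite{CKLRS}. They have proved that for an integer $\lambda\ge2$
the fractional parts $\{\lambda^n/n\}$ with $n\le N$ meet every interval of
length $CN^{-0.475}$, for a constant $C$ and all large $N$.
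Dubickas~\cite{Dub} has obtained the same conclusion for $\{f(\alpha^n)/n\}$,
where $\alpha$ is a Pisot or a Salem number and $f$ is a non-constant integer
polynomial. Related sequences have been studied on average over $\lambda$ by
Banks, Garaev, Luca and Shparlinski~\cite{BGLS}.

Here we allow an arbitrary power of $n$ in the denominator. The arguments
of~\cite{CKLRS,Dub} use integers $n=mp$ with small $m$ and a large prime $p$,
whose contribution is controlled by the congruence
$\lambda^{mp}\equiv\lambda^m \bmod p$ or by its analogue for traces. There is
no such control modulo $p^2$. Already for $n=p$ we have
$$
\frac{\lambda^p}{p^2}=\frac{\lambda}{p^2}+\frac{\lambda q_p(\lambda)}{p},
\qquad\text{where}\quad q_p(\lambda)=\frac{\lambda^{p-1}-1}{p},
$$
and the distribution of $q_p(\lambda)/p$ as $p$ varies is unknown. For an
integer base one can instead exploit the cancellation of the primes dividing
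$\lambda$, by taking $n=\lambda^jp^k$. However such $n$ are very sparse, and
this device is not available for algebraic units. As far as we know, the
density of $\{F_n/n^2\}$, where $F_n$ is the $n$th Fibonacci number, has been
open.

We work with sequences of rational numbers satisfying a relation
$$
u(n+r)=c_1u(n+r-1)+\ldots+c_ru(n),\qquad n\ge0,
$$
with $c_1,\ldots,c_r\in\Z$ and $c_r\ne0$, and we refer to them as {\it linear
recurrence sequences}. Such a sequence has a unique representation
\begin{equation}
\label{eq:u}
u(n)=\sum_{i=1}^{I}f_i(n)\alpha_i^n,
\end{equation}
where the {\it roots\/} $\alpha_i$ are distinct non-zero algebraic integers
and the $f_i$ are non-zero polynomials over the Galois extension
$\K=\Q(\alpha_1,\ldots,\alpha_I)$ of $\Q$, see~\cite{EPSW}. The sequence is
{\it non-degenerate\/} if no quotient of two distinct roots is a root of
unity. We settle the density question for $u(n)/n^d$ for all non-degenerate
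$u$ and all $d\ge1$, in a quantitative form. Uniform distribution of the whole
sequence is beyond our method, and remains open even for $2^n/n$.

Our proof needs no information about Fermat quotients. We take $n=Z/a$, where
$a$ runs through a set of divisors of a large integer $Z$. If a prime $p$
splits in $\K$ and $p-1$ divides all these $n$, then $p$ contributes to
$u(n)/n^d$ a real polynomial in $a$ of degree at most $d$. We know nothing
about its coefficients, so we estimate the relevant exponential sums uniformly
over all such polynomials. The cancellation comes from one further prime
$\ell\mid n$, modulo which $u(n)$ behaves as an exponential function rather
than as a polynomial. All remaining primes are removed by the Cauchy--Schwarz
inequality.

Several classical ideas enter the argument. We use the construction of
Erd\H{o}s~\cite{Erd} of many integers whose prime factors $p$ have $p-1$
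smooth, Linnik's application of the large sieve to characters at small primes
(see~\cite[Chapter~7]{IK}), and a count of primes with small multiplicative
orders as in Erd\H{o}s and Murty~\cite{EM}. We also use the bound of Canetti,
Friedlander, Konyagin, Larsen, Lieman and Shparlinski~\cite{CFKLLS} for zeros
of sparse polynomials. Polynomial phases are removed by grouping terms
according to their power sums, as in Vinogradov's method and in the work of
Heath-Brown and Pierce~\cite{HBP}.

\section{Main results}

The letters $p$ and $\ell$ are reserved for primes. An integer is
{\it $y$-smooth\/} if none of its prime factors exceeds $y$.

We call $\vartheta\in(0,1)$ {\it admissible\/} for a Galois number field $\K$
if, as $P\to\infty$, there are $P^{1+o(1)}$ primes $p\le P$ which split
completely in $\K$ and for which $p-1$ is $P^\vartheta$-smooth. Baker and
Harman~\cite{BH} have shown that for large $P$ at least $P/(\log P)^{C}$
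primes $p\le P$ have $P^{0.2961}$-smooth $p-1$, where $C$ is a constant. Thus
\begin{equation}
\label{eq:BH}
\vartheta=0.2961
\end{equation}
is admissible for $\Q$. By Lemma~\ref{lem:adm} below, every $\K$ has an
admissible exponent.

\begin{theorem}
\label{thm:main}
Let $d\ge1$ be an integer and let $u$ be a non-degenerate linear recurrence
sequence, written as in~\eqref{eq:u}. Suppose that
\begin{equation}
\label{eq:cond}
X^d\nmid f_i(X)\ \text{ for some $i$ such that $\alpha_i$ is not a root of unity.}
\end{equation}
Let $\vartheta$ be admissible for $\K$, let $0<\eps<1-\vartheta$ and put
$$
c=\min\{\eps/20,\ 1/(200d)\}.
$$
Then for all sufficiently large $N$ and every interval $\cJ\subseteq[0,1)$ of
length at least $\exp(-(\log N)^c)$ we have
$$
\#\left\{n\le N~:~\left\{\frac{u(n)}{n^d}\right\}\in\cJ\right\}
\ge N^{1-\vartheta-\eps}.
$$
\end{theorem}

For example, by~\eqref{eq:BH}, for any integers $\lambda\ge2$ and $d\ge1$
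there is $c>0$ such that each of these intervals contains $\{\lambda^n/n^d\}$
for at least $N^{0.7}$ values of $n\le N$. For $d=1$ the results
of~\cite{CKLRS,Dub} reach shorter intervals than ours.

The condition~\eqref{eq:cond} is also necessary, so we obtain the following
dichotomy.

\begin{theorem}
\label{thm:dich}
Let $d\ge1$ be an integer and let $u$ be a non-degenerate linear recurrence
sequence. If~\eqref{eq:cond} holds, then the sequence $\{u(n)/n^d\}$ is dense
in $[0,1]$. Otherwise it has only finitely many limit points.
\end{theorem}

In particular, $\{F_n/n^d\}$ is dense for every $d\ge1$. As an application, we
extend the density theorem of Dubickas~\cite{Dub} to all powers of $n$.

\begin{theorem}
\label{thm:PS}
Let $\alpha$ be a Pisot or a Salem number, let $f\in\Q(\alpha)[X]$ be
non-constant and let $d\ge1$ be an integer. There are $c,\kappa>0$ such that,
for all sufficiently large $N$, every interval $\cJ\subseteq[0,1)$ of length
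at least $\exp(-(\log N)^c)$ contains $\{f(\alpha^n)/n^d\}$ for at least
$N^\kappa$ values of $n\le N$.
\end{theorem}

\section{Preliminary results}

Unless stated otherwise, the constants implied by $O$, $\ll$ and $\gg$ may
depend on $u$, $d$, $\vartheta$ and $\eps$. We write $\e(z)=\exp(2\pi iz)$.

For $z\in\Q_p$, let $\{z\}_p$ be the element of $\Z[1/p]\cap[0,1)$ with
$z-\{z\}_p\in\Z_p$. The map $z\mapsto\{z\}_p$ is additive modulo one, and
\begin{equation}
\label{eq:partial}
z\equiv\sum_p\{z\}_p \pmod 1,\qquad z\in\Q.
\end{equation}

Our first lemma follows the argument of Erd\H{o}s~\cite{Erd}.

\begin{lemma}
\label{lem:adm}
There is an absolute constant $c_0>0$ such that $\vartheta=1-c_0/[\K:\Q]$ is
admissible for every Galois number field $\K$.
\end{lemma}

\begin{proof}
Let $1/2\le\vartheta<1$. If $p\le P$ and $p-1$ is not $P^\vartheta$-smooth,
then $p=h\ell+1$ with $\ell$ prime and $h\le P^{1-\vartheta}$. By the upper
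bound sieve~\cite{HR}, each $h$ gives $O(P/(\varphi(h)\log^2P))$ such primes.
Hence for large $P$ their total number is $O((1-\vartheta)P/\log P)$, with an
absolute implied constant. By the Chebotarev density theorem,
$(1+o(1))P/([\K:\Q]\log P)$ primes $p\le P$ split completely. It remains to
take $c_0$ small.
\end{proof}

We call an odd prime $p$ {\it good\/} for $u$ if it splits completely in $\K$
and the roots $\alpha_i$ and the non-zero coefficients of the $f_i$ are units
at all primes above $p$. All but finitely many completely split primes are
good. For each good prime we fix an embedding $\K\subset\Q_p$. We need the
usual $p$-adic interpolation of $u$.

\begin{lemma}
\label{lem:padic}
Let $p$ be good for $u$. Then for every integer $n\ge1$ we have
$$
\frac{u(n)}{n^d}\equiv\sum_{h=0}^{d-1}\gamma_{p,h}(n)\,n^{h-d}\pmod{\Z_p},
$$
where $\gamma_{p,h}(n)\in\Z_p$ depends only on the class of $n$ modulo $p-1$,
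and
$$
\gamma_{p,0}(n)\equiv\sum_{i=1}^If_i(0)\alpha_i^n\pmod p.
$$
\end{lemma}

\begin{proof}
Write $\alpha_i=\zeta_i\exp(\lambda_i)$ with $\zeta_i^{p-1}=1$ and
$\lambda_i\in p\Z_p$. Let $\gamma_{p,h}(n)$ be the coefficient of $X^h$ in
$$
\sum_{i=1}^I\zeta_i^nf_i(X)\exp(\lambda_iX).
$$
Since $p$ is odd, this series has coefficients in $\Z_p$ and converges on
$\Z_p$. Its value at $X=n$ is $u(n)$, and $\zeta_i\equiv\alpha_i\bmod p$.
\end{proof}

The next bound is a form of~\cite[Lemma~7]{CFKLLS}. We include the short
proof.

\begin{lemma}
\label{lem:zeros}
Let $g_1,\ldots,g_R\in\F_\ell^*$ and $b_1,\ldots,b_R\in\F_\ell$ with
$b_1\ne0$. Suppose that each $g_i/g_1$ with $i\ge2$ has multiplicative order
greater than $\Omega\ge1$. Then
$$
\#\left\{1\le\rho\le\ell-1~:~b_1g_1^\rho+\ldots+b_Rg_R^\rho=0\right\}
\le4(\ell-1)\Omega^{-1/R}.
$$
\end{lemma}

\begin{proof}
Write $g_i/g_1=g^{e_i}$ with a primitive root $g$. We have to count the zeros
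in $\F_\ell^*$ of $f(z)=b_1+\sum_{i\ge2}b_iz^{e_i}$. Put
$Q=\lfloor\Omega^{1/R}\rfloor$. By Dirichlet's theorem there is a positive
integer $\omega\le\Omega$ such that $\omega e_i\equiv e_i'\bmod(\ell-1)$ with
$|e_i'|\le(\ell-1)/Q$ for all $i\ge2$. No $e_i'$ vanishes, by the assumption
on the orders. Hence, for each $z\in\F_\ell^*$, the function
$x\mapsto f(zx^\omega)$ is given by a Laurent polynomial with constant term
$b_1$, and has at most $2(\ell-1)/Q$ zeros in $\F_\ell^*$. Summing over $z$
counts each zero of $f$ exactly $\ell-1$ times.
\end{proof}

We recall the large sieve inequality~\cite[Theorem~7.13]{IK} in the form
\begin{equation}
\label{eq:LS}
\sum_{\chi}\left|\sum_{n\le Z}a_n\chi(n)\right|^2\le(F^2+Z)\sum_{n\le Z}|a_n|^2,
\end{equation}
where $\chi$ runs through the primitive characters of conductor at most $F$.

\begin{lemma}
\label{lem:ell}
Fix $0<\sigma\le1/(100d)$, and let $X=\exp(y^\sigma)$ with $y\to\infty$. For a
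prime $\ell\in[X,2X]$ write $\ell-1=st$, where $s$ is the largest $y$-smooth
divisor of $\ell-1$. For all but $o(X/\log X)$ of these primes:
\begin{itemize}
\item[(i)] $s\le X^{1/16}$;
\item[(ii)] every reduced residue class modulo $t\ell^d$ contains a product of
$O(\log X)$ primes $p\le y$, counted with multiplicity.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=1/\log y$. By Rankin's trick, the number of $\ell$ failing (i) is
at most
$$
\sum_{\substack{s>X^{1/16}\\ s~y\text{-smooth}}}\frac{2X}{s}
\le2X^{1-\beta/16}\prod_{p\le y}\left(1-p^{\beta-1}\right)^{-1}
\le X^{1-\beta/16}(\log y)^{O(1)},
$$
which is $o(X/\log X)$.

Call a primitive character $\chi$ of conductor greater than $y$
{\it exceptional\/} if $|\sum_{p\le y}\chi(p)|>\pi(y)/2$. Let
$y\le F\le(2X)^{d+1}$ and
$$
h=\left\lceil\frac{2\log F}{\log y}\right\rceil\le\frac{3\log F}{\log y}.
$$
The $h$th power of $\sum_{p\le y}\chi(p)$ is a character sum of length
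$y^h\ge F^2$, and the squares of its coefficients add up to at most
$h!\,\pi(y)^h$. We also have $hy/\pi(y)\ll\log F\ll y^\sigma$. So
by~\eqref{eq:LS} the number of exceptional characters of conductor at most $F$
does not exceed
\begin{equation}
\label{eq:exc}
2\left(\frac{4hy}{\pi(y)}\right)^h\le2y^{2\sigma h}\le2F^{6\sigma}.
\end{equation}

Let $q=t\ell^d$. All prime factors of $q$ exceed $y$. Therefore a
non-principal character modulo $q$ agrees on the primes $p\le y$ with a
primitive character of some conductor $f>y$, and either $\ell\mid f$ or
$f\mid\ell-1$. By~\eqref{eq:exc}, exceptional characters of the first kind
occur for $O(X^{1/2})$ primes $\ell$. By~\eqref{eq:exc} and partial summation,
those of the second kind occur for $O(Xy^{-1/2})$ primes $\ell$. Both bounds
are $o(X/\log X)$.

For any other $\ell$, orthogonality shows that a given reduced class modulo
$q$ contains the product $p_1\cdots p_J$ for at least
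$$
\frac{\pi(y)^J}{\varphi(q)}\left(1-q2^{-J}\right)
$$
tuples of primes $p_i\le y$. This is positive for some $J\ll\log X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Initial reductions}
\label{sec:red}

Let $f_{i,h}$ be the coefficient of $X^h$ in $f_i$, and write
\begin{equation}
\label{eq:uh}
u(n)=\sum_{h\ge0}u_h(n)n^h,\qquad u_h(n)=\sum_{i=1}^If_{i,h}\alpha_i^n.
\end{equation}
Since the representation~\eqref{eq:u} is unique, the Galois group of $\K$
permutes the pairs $(f_i,\alpha_i)$. Hence each $u_h$ takes rational values.

Let $h_0$ be the least index such that $f_{i,h_0}\ne0$ for some $\alpha_i$
which is not a root of unity. By~\eqref{eq:cond} we have $h_0<d$. The
sequences $u_h$ with $h<h_0$ are bounded, so
$$
\frac{u(n)}{n^d}=\frac{v(n)}{n^{d-h_0}}+O(1/n),\qquad
v(n)=\sum_{h\ge h_0}u_h(n)n^{h-h_0}.
$$
The sequence $v$ satisfies the same recurrence as $u$. We replace $u$ and $d$
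by $v$ and $d-h_0$, keeping $\K$, $r$ and $c$, and we replace $\cJ$ by its
middle third. This is legitimate because all integers $n$ constructed below
exceed $\exp(\sqrt{\log N})$, so the error $O(1/n)$ is $o(|\cJ|)$.

Now the set of roots $\alpha_i$ with $f_i(0)\ne0$ is closed under conjugation
and does not consist of roots of unity. By Kronecker's theorem we may number
the roots so that
\begin{equation}
\label{eq:dom}
f_1(0)\ne0\qquad\text{and}\qquad
|\alpha_1|=\max\{|\alpha_i|~:~f_i(0)\ne0\}>1.
\end{equation}
We also fix a positive integer $B$ such that $Bu(n)\in\Z$ for all $n$.

Put
$$
\tau=\eps/5,\qquad\sigma=2c,\qquad\kappa=1-\vartheta-4\tau>0,
$$
so that $\sigma\le\tau/2$ and $\sigma\le1/(100d)$. Define $y$ by
$\log N=y^{1+3\tau}$, and let
$$
P=y^{1/\vartheta},\quad X=\exp(y^\sigma),\quad Y=\exp(y^{1+2\tau}),\quad
D=\prod_{p\le y}p^{\lceil y^\tau\rceil}.
$$
Then $y^{1+\tau}\ll\log D\ll y^{1+\tau}$. For large $N$, the integer $D$ is
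divisible by $B$ and by every product of $O(\log X)$ primes $p\le y$. In
particular it is divisible by every $y$-smooth integer up to $2X$.

\subsection{Construction of the integers $n$}

First we choose $\ell$. The non-zero numbers among
\begin{equation}
\label{eq:diff}
\alpha_1^{e_1}-\alpha_i^{e_2},\qquad1\le i\le I,\quad1\le e_1,e_2\le X^{1/4},
\end{equation}
are algebraic integers of norm at most $\exp(O(X^{1/4}))$ in absolute value.
Altogether these norms have $O(X^{3/4})$ prime divisors. By the Chebotarev
density theorem there are $\gg X/\log X$ good primes in $[X,2X]$. We may
therefore fix a good prime $\ell\in[X,2X]$ which divides none of these norms
and has both properties of Lemma~\ref{lem:ell}. As there, we write
$\ell-1=st$, and we put $q=t\ell^d$. Then $s\mid D$, and there is a reduced
residue system $\cB$ modulo $q$ consisting of divisors of $D$.

Let $\cP$ be the set of primes $p\in(y,P]$ which split completely in $\K$, do
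not divide $\ell-1$, and have $y$-smooth $p-1$. For large $N$ these primes are
good and smaller than $\ell$, and
\begin{equation}
\label{eq:frozen}
p-1\mid D,\qquad p\in\cP.
\end{equation}
Since $\vartheta$ is admissible, $\#\cP=P^{1+o(1)}$. Let $\cM(Z)$ be the set
of products of distinct primes from $\cP$ which do not exceed $Z$. Counting
the products of $R=\lfloor\log Z/\log P\rfloor\le y^{1+3\tau}$ primes, we get
\begin{equation}
\label{eq:M}
\#\cM(Z)\ge(\#\cP/R)^R\ge Z^{1-\vartheta(1+3\tau)+o(1)}\ge Z^\kappa,
\qquad Y\le Z\le N.
\end{equation}

Let $M=D^{3d+1}$. The images of $(\Z/M\Z)^r$ under the powers of the companion
matrix of the recurrence form a decreasing chain of subgroups, which
stabilises after at most $r\log_2M$ steps. Hence the sequence $Bu(n)\bmod M$
is periodic for $n\ge D$, with some period $T_0\le M^r$. Put
$$
T=(\ell-1)MT_0,
$$
and note that $T\ell^{d^2}=Y^{o(1)}$.

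By~\eqref{eq:M}, some residue class modulo $T\ell^{d^2}$ contains at least
$Y^{\kappa/2}$ elements of $\cM(Y)$. They are distinct modulo $\ell^J$, where
$J=\lceil\log Y/\log\ell\rceil$. Suppose that, for each $j$ with
$d^2\le j<J$, those of them lying in any one class modulo $\ell^j$ occupy
fewer than $\ell^{\kappa/4}$ classes modulo $\ell^{j+1}$. Then their number is
less than $\ell^{\kappa J/4}\le Y^{\kappa/2}$, a contradiction. Thus there are
an integer $j$ with $d^2\le j<J$ and a set $\cG\subseteq\cM(Y)$ with
\begin{equation}
\label{eq:G}
\#\cG\ge X^{\kappa/4},
\end{equation}
whose elements are congruent to each other modulo $T$ and modulo $\ell^j$, but
are distinct modulo $\ell^{j+1}$. Fix $g_0\in\cG$ and write
$$
g=g_0(1+\ell^jw_g),\qquad g\in\cG.
$$
The numbers $w_g\in\Z_\ell$ are distinct modulo $\ell$. We set
$$
\nu=\lceil(j+1)/d\rceil\qquad\text{and}\qquad\mu=d\nu-j.
$$
Since $j\ge d^2$, we have $\nu\ge d$, and so
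\begin{equation}
\label{eq:mu}
1\le\mu\le d,\qquad(d-1)\nu\le j,\qquad d\nu\le2j.
\end{equation}

Finally, let
$$
k=4d^2,\qquad\eta=1/(32kr),\qquad A=X^{\eta/k},
$$
and let $\cA$ be the set of $y$-smooth positive integers up to $A$. Its
elements divide $D$. Counting products of $\lfloor\log A/\log y\rfloor$
distinct primes as in~\eqref{eq:M}, we see that $V=\#\cA$ satisfies
\begin{equation}
\label{eq:V}
V\ge A^{1-\sigma+o(1)}\ge A^{1/2}.
\end{equation}

We now fix an arbitrary $m\in\cM(N/Y^3)$ and consider the integers
$$
n=n(a,b,g)=\ell^\nu m\,g\,bD^2/a,\qquad a\in\cA,\quad b\in\cB,\quad g\in\cG.
$$
They are multiples of $D$, and in particular exceed $\exp(\sqrt{\log N})$.
Since $\ell^\nu\le\ell^{j+1}\le\ell Y$, they satisfy
$n\le m\ell Y^2D^3\le N$. We shall show that $\{u(n)/n^d\}\in\cJ$ for at least
one of them.

\subsection{The local contributions}

Fix $a$ and $b$, and put
$$
x=x(b)=mg_0bD^2,\qquad n_0=n(a,b,g_0)=\ell^\nu x/a.
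$$
For $n=n(a,b,g)$ we have
$$
n=n_0(1+\ell^jw_g)\qquad\text{and}\qquad n\equiv n_0\pmod T.
$$
We apply~\eqref{eq:partial} to $u(n)/n^d$. Only the primes $p\le y$, the
primes $p\in\cP$ and the prime $\ell$ can contribute.

For $p\le y$ we write
$$
\frac{u(n)}{n^d}=\frac{Bu(n)\,(\ell^\nu mg)^{-d}}{B\,(bD^2/a)^d}.
$$
The denominator divides $M$. The integer $\ell^\nu mg$ is coprime to $M$, and
by the choice of $T$ the class of the numerator modulo $M$ is the same for all
$g\in\cG$. So the contribution of these primes does not depend on $g$.

For $p\in\cP$ we have $n\equiv0\bmod(p-1)$ by~\eqref{eq:frozen}. The integer
$Z=an$ does not depend on $a$, and Lemma~\ref{lem:padic} gives
$$
\left\{\frac{u(n)}{n^d}\right\}_p\equiv
\sum_{h=0}^{d-1}a^{d-h}\left\{\gamma_{p,h}(0)Z^{h-d}\right\}_p\pmod1.
$$
This is a real polynomial in $a$ of degree at most $d$.

At $\ell$ we have $n\equiv n_0\equiv x/a\bmod(\ell-1)$, so the coefficients in
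Lemma~\ref{lem:padic} are the same for $n$ and $n_0$. As $x/a$ is an
$\ell$-adic unit, it follows from~\eqref{eq:mu} that
$n^{h-d}-n_0^{h-d}\in\Z_\ell$ for $1\le h<d$, and that
$$
n^{-d}-n_0^{-d}\equiv-d\,w_g(a/x)^d\ell^{-\mu}\pmod{\Z_\ell}.
$$

For $\xi\in\Z_\ell$ let
$$
\Phi(\xi,a,b)=\left\{\xi\,\gamma_{\ell,0}(x/a)\,(a/x)^d\ell^{-\mu}\right\}_\ell.
$$
Collecting the three contributions, we obtain
\begin{equation}
\label{eq:decomp}
\frac{u(n)}{n^d}\equiv\beta_b(a)+W_{b,g}(a)+\Phi(-dw_g,a,b)\pmod1,
\end{equation}
where the real number $\beta_b(a)$ is independent of $g$, and $W_{b,g}$ is a
real polynomial of degree at most $d$.

\subsection{The sum $U(\xi,b)$}

For an $\ell$-adic unit $\xi$ we define
$$
U(\xi,b)=\sup_W\left|\sum_{a\in\cA}\e\bigl(W(a)+\Phi(\xi,a,b)\bigr)\right|,
$$
where $W$ runs through all real polynomials of degree at most $d$. Let $\E_b$
denote the average over $b\in\cB$. We claim that, uniformly in $\xi$ and $m$,
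\begin{equation}
\label{eq:U}
\E_b\,U(\xi,b)\ll V^{3/4}.
\end{equation}

We raise the sum to the $k$th power and group the tuples $(a_1,\ldots,a_k)$
according to their first $d$ power sums. There are at most $k^dA^{d^2}$
groups, and $W(a_1)+\ldots+W(a_k)$ is constant on each of them. The
Cauchy--Schwarz inequality therefore removes $W$. Expanding the squares and
averaging over $b$, we get
\begin{equation}
\label{eq:moment}
\E_b\,U(\xi,b)^{2k}\le k^dA^{d^2}\sum_{\mathbf a\in\cA^{2k}}|\Theta(\mathbf a)|,
\end{equation}
where
$$
\Theta(\mathbf a)=\E_b\,\e\left(\sum_{i=1}^k
\bigl(\Phi(\xi,a_i,b)-\Phi(\xi,a_{k+i},b)\bigr)\right).
$$

There are at most $k!\,V^k$ tuples $\mathbf a$ whose second half is a
permutation of the first. Fix any other tuple. For $a\in\cA$ let $\delta_a$ be
the number of occurrences of $a$ in the first half minus the number in the
second half, and let $a_*$ be the least $a$ with $\delta_a\ne0$. Then
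$$
\Theta(\mathbf a)=\E_b\,\e\left(\left\{\xi\,C(x)\,x^{-d}\ell^{-\mu}\right\}_\ell\right),
\qquad C(x)=\sum_{a\in\cA}\delta_aa^d\gamma_{\ell,0}(x/a).
$$
Since $mg_0D$ is coprime to $q$, the integer $x=x(b)$ runs through a reduced
residue system modulo $q=t\ell^d$. Thus its classes modulo $t$ and modulo
$\ell^d$ vary independently. Moreover $s\mid x/a$ and $\gcd(a,t)=1$, so $C(x)$
depends only on the class of $x$ modulo $t$.

If $C(x)$ is an $\ell$-adic unit, the average over the classes modulo $\ell^d$
is a normalised Gauss sum of degree $d$ over the reduced residues modulo
$\ell^\mu$. It vanishes for $\mu\ge2$ and is $O(\ell^{-1/2})$ for $\mu=1$.

It remains to count the classes $x$ modulo $t$ with $\ell\mid C(x)$. Put
$\Pi=a_1\cdots a_{2k}$, so that $\Pi\le X^{2\eta}\le X^{1/16}$. As $s\Pi$ is
coprime to $t$, we may substitute $x\equiv\rho s\Pi\bmod t$. Then
$x/a\equiv\rho s\Pi/a\bmod(\ell-1)$ whenever $\delta_a\ne0$, and
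Lemma~\ref{lem:padic} yields
\begin{equation}
\label{eq:C}
C(x)\equiv\sum_{a:\,\delta_a\ne0}\ \sum_{i:\,f_i(0)\ne0}
\delta_aa^df_i(0)\left(\alpha_i^{s\Pi/a}\right)^\rho\pmod\ell.
\end{equation}
This sum has at most $2kr$ terms, and the coefficient of the term with
$(a,i)=(a_*,1)$ is non-zero modulo $\ell$. For any other pair $(a,i)$
in~\eqref{eq:C} and any positive integer $\omega\le X^{1/16}$ we have
$$
\alpha_1^{\omega s\Pi/a_*}\ne\alpha_i^{\omega s\Pi/a}.
$$
Indeed, for $a>a_*$ this follows from~\eqref{eq:dom}, and for $a=a_*$ from
non-degeneracy. The exponents are at most $X^{3/16}$, so the difference of the
two sides is among the numbers~\eqref{eq:diff}. By the choice of $\ell$, it is
non-zero modulo $\ell$.

We can therefore apply Lemma~\ref{lem:zeros} with $\Omega=X^{1/16}$. The
right-hand side of~\eqref{eq:C} has period $t$ in $\rho$, so it vanishes
modulo $\ell$ for at most $4tX^{-\eta}$ classes $\rho$ modulo $t$. The integer
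$t$ has $O(y^\sigma)$ prime factors, all exceeding $y$, whence
$\varphi(t)\ge t/2$. We conclude that $\Theta(\mathbf a)\ll X^{-\eta}$.

Since $V^k\le A^k=X^\eta$, the bound~\eqref{eq:moment} becomes
$$
\E_b\,U(\xi,b)^{2k}\ll A^{d^2}\left(V^k+V^{2k}X^{-\eta}\right)\ll A^{d^2}V^k.
$$
By the H\"older inequality, $\E_b\,U(\xi,b)\ll A^{1/8}V^{1/2}$. Together
with~\eqref{eq:V} this proves~\eqref{eq:U}.

\subsection{Concluding the proof}

For $1\le h<\ell$ and $b\in\cB$ let
$$
S_h(b)=\sum_{a\in\cA}\sum_{g\in\cG}
\e\left(h\,\frac{u(n(a,b,g))}{n(a,b,g)^d}\right).
$$
We insert~\eqref{eq:decomp} and apply the Cauchy--Schwarz inequality in $a$,
which removes $\beta_b(a)$. After expanding the square we find
$$
|S_h(b)|^2\le V^2\#\cG+V\sum_{\substack{g,g'\in\cG\\ g\ne g'}}
U\bigl(hd(w_{g'}-w_g),b\bigr).
$$
Each $hd(w_{g'}-w_g)$ here is an $\ell$-adic unit which does not depend on
$b$. Hence~\eqref{eq:G}, \eqref{eq:V} and~\eqref{eq:U} give
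$$
\E_b\,|S_h(b)|\ll V\#\cG\left((\#\cG)^{-1/2}+V^{-1/8}\right)
\ll V\#\cG\,X^{-\eta_1},
$$
where $\eta_1=\min\{\kappa/8,\ \eta/(16k)\}$.

By the Erd\H{o}s--Tur\'an inequality (see~\cite{DT}), for each $b$ the
proportion of pairs $(a,g)\in\cA\times\cG$ with $\{u(n)/n^d\}\in\cJ$ is
$$
|\cJ|+O\left(\frac1\ell+\frac1{V\#\cG}\sum_{h=1}^{\ell-1}\frac{|S_h(b)|}{h}\right).
$$
For some $b\in\cB$ the error term is $O(X^{-\eta_1}\log X)$. This is
$o(|\cJ|)$, because $\tau<1/5$ and so
$$
(\log N)^c=y^{\sigma(1+3\tau)/2}\le(\log X)^{4/5}.
$$

Thus every $m\in\cM(N/Y^3)$ has a multiple $n\le N$ with
$\{u(n)/n^d\}\in\cJ$. An integer $n\le N$ has at most $N^{o(1)}$ divisors, and
$Y=N^{o(1)}$. By~\eqref{eq:M}, the number of distinct $n$ obtained is at least
$N^{\kappa+o(1)}\ge N^{1-\vartheta-\eps}$, as required. \qed

\section{Proof of Theorem~\ref{thm:dich}}

If~\eqref{eq:cond} holds, density follows from Theorem~\ref{thm:main} and
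Lemma~\ref{lem:adm}. Otherwise the sequences $u_0,\ldots,u_{d-1}$
in~\eqref{eq:uh} involve only roots of unity and are bounded. Hence
$$
\frac{u(n)}{n^d}=\sum_{h\ge d}u_h(n)n^{h-d}+O(1/n).
$$
As noted in Section~\ref{sec:red}, the $u_h$ take rational values. Their
denominators are bounded, since the $\alpha_i$ are algebraic integers. So the
main term takes finitely many values modulo one. \qed

\section{Proof of Theorem~\ref{thm:PS}}

Let $u(n)$ be the trace of $f(\alpha^n)$ from $\Q(\alpha)$ to $\Q$. The
conjugates of $\alpha$ other than $\alpha$ have absolute value at most $1$, so
\begin{equation}
\label{eq:trace}
\frac{f(\alpha^n)}{n^d}=\frac{u(n)}{n^d}+O(1/n).
\end{equation}

The roots of the linear recurrence sequence $u$ are among the numbers
$\beta^i$, where $\beta$ is a conjugate of $\alpha$ and $0\le i\le\deg f$.
Suppose that a quotient $\beta^i/\gamma^j$ of two such numbers is a root of
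unity, where $i\ge j$ and $i\ge1$. Applying an automorphism which sends
$\beta$ to $\alpha$ and comparing absolute values, we find that $\beta=\gamma$
and $i=j$. Therefore $u$ is non-degenerate, and $\alpha^{\deg f}$ occurs
in~\eqref{eq:u} with a non-zero constant coefficient. In
particular~\eqref{eq:cond} holds.

By Lemma~\ref{lem:adm} and Theorem~\ref{thm:main} there are $c,\kappa>0$ such
that, for large $N$, the middle third of $\cJ$ contains $\{u(n)/n^d\}$ for at
least $2N^\kappa$ values of $n\le N$. At least $N^\kappa$ of them exceed
$N^\kappa$, and for these~\eqref{eq:trace} gives
$\{f(\alpha^n)/n^d\}\in\cJ$. \qed

\section{Possible improvements}

Any new admissible exponent improves the count in Theorem~\ref{thm:main}
directly. If arbitrarily small exponents are admissible for $\K$, then every
fixed interval receives $N^{1+o(1)}$ of the first $N$ terms.

We have not tried to optimise $c$. The present construction cannot reach
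intervals of length $N^{-c}$, since the cancellation is at most a power of
$\ell$, while Lemma~\ref{lem:ell} requires $\log\ell$ to be a small power of
$y$.

Finally, all our integers $n$ are, up to a factor $N^{o(1)}$, products of
primes $p$ with $p-1\mid n$. This is what makes the unknown contributions
polynomial. A typical integer does not have this property, so a proof of
uniform distribution would need a further idea.

\begin{thebibliography}{99}

\bibitem{BH} R. C. Baker and G. Harman, `Shifted primes without large prime
factors', {\it Acta Arith.}, {\bf 83} (1998), 331--361.

\bibitem{BGLS} W. D. Banks, M. Z. Garaev, F. Luca and I. E. Shparlinski,
`Uniform distribution of fractional parts related to pseudoprimes',
{\it Canad. J. Math.}, {\bf 61} (2009), 481--502.

\bibitem{CFKLLS} R. Canetti, J. Friedlander, S. Konyagin, M. Larsen,
D. Lieman and I. E. Shparlinski, `On the statistical properties of
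Diffie--Hellman distributions', {\it Israel J. Math.}, {\bf 120} (2000),
23--46.

\bibitem{CKLRS} J. Cilleruelo, A. Kumchev, F. Luca, J. Ru\'e and
I. E. Shparlinski, `On the fractional parts of $a^n/n$', {\it Bull. Lond.
Math. Soc.}, {\bf 45} (2013), 249--256.

\bibitem{DT} M. Drmota and R. F. Tichy, {\it Sequences, discrepancies and
applications}, Springer, Berlin, 1997.

\bibitem{Dub} A. Dubickas, `Density of some sequences modulo 1',
{\it Colloq. Math.}, {\bf 128} (2012), 237--244.

\bibitem{Erd} P. Erd\H{o}s, `On the normal number of prime factors of $p-1$
and some related problems concerning Euler's $\varphi$-function',
{\it Quart. J. Math.}, {\bf 6} (1935), 205--213.

\bibitem{EM} P. Erd\H{o}s and M. R. Murty, `On the order of $a\pmod p$',
{\it Number theory (Ottawa, 1996)}, CRM Proc. Lecture Notes, vol.~19,
Amer. Math. Soc., Providence, RI, 1999, 87--97.

\bibitem{EPSW} G. Everest, A. van der Poorten, I. E. Shparlinski and T. Ward,
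{\it Recurrence sequences}, Amer. Math. Soc., Providence, RI, 2003.

\bibitem{HR} H. Halberstam and H.-E. Richert, {\it Sieve methods}, Academic
Press, London, 1974.

\bibitem{HBP} D. R. Heath-Brown and L. B. Pierce, `Burgess bounds for short
mixed character sums', {\it J. Lond. Math. Soc.}, {\bf 91} (2015), 693--708.

\bibitem{IK} H. Iwaniec and E. Kowalski, {\it Analytic number theory},
Amer. Math. Soc., Providence, RI, 2004.

\end{thebibliography}

\end{document}
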